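\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\St}{\mathbb S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotic symmetry and angles of convergence]{Asymptotic symmetry and the angle of convergence in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Riemann map of the unit disc onto a simply connected domain $\Delta$ which contains a half-line. For every $\alpha\in[-\pi/2,\pi/2]$ we give a necessary and sufficient condition on $\Delta$ for the preimage of the half-line to reach the unit circle with angle $\alpha$. The convergence is orthogonal exactly when $\Delta$ is asymptotically symmetric about the half-line, which is a purely Euclidean property. We also find the sharp bound for the angle in terms of the failure of symmetry. These results replace the horocycle hypothesis of Bracci, Contreras, D\'{\i}az-Madrigal and Gaussier by an optimal one, and they determine when an orbit of a non-elliptic semigroup has a definite slope.
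\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence or a curve in the unit disc $\D$ which tends to $\sigma\in\partial\D$ converges {\sl with angle} $\alpha\in[-\pi/2,\pi/2]$ if $\Arg(1-\overline\sigma\zeta)\to\alpha$ along it. The convergence is {\sl orthogonal} if $\alpha=0$ and {\sl tangential} if $\alpha=\pm\pi/2$.

Let $\Delta\subsetneq\C$ be a simply connected domain with hyperbolic distance $k_\Delta$, and let $f:\D\to\Delta$ be a Riemann map. We are concerned with the following question, raised in \cite{BCDG} for $\alpha=0$:

\medbreak
{\sl How can the angle of convergence in $\D$ be read from the shape of $\Delta$?}
\medbreak

The answer given in \cite[Theorem 1.1]{BCDG} compares $\Delta$ with a larger domain.

\begin{theorem*}[Bracci, Contreras, D\'{\i}az-Madrigal, Gaussier]
Let $\{z_n\}\subset\Delta$ have no accumulation points in $\Delta$. Then $\{f^{-1}(z_n)\}$ converges orthogonally to a point of $\partial\D$ if and only if there are a simply connected domain $U$, with $\Delta\subseteq U\subsetneq\C$, and a geodesic ray $\gamma$ of $U$, such that $\Delta$ contains a horocycle of $U$ centered at the end of $\gamma$ and $k_U(z_n,\gamma)\to0$.
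\end{theorem*}

Necessity is obtained there by taking $U=\Delta$. Once $U$ and $\gamma$ are given, the horocycle condition is only sufficient. Zarvalis \cite{Za} extended the theorem to other angles and to intervals of angles under the same condition, and nested domains which are close near a prime end are studied further by Christodoulou and Zarvalis \cite{CZ}. Like Ostrowski's classical theorem on isogonality (see \cite{Os} and \cite[Chapter 11]{Po}), these results ask that $\Delta$ resemble a model domain.

For domains starlike at infinity, Bracci, Contreras, D\'{\i}az-Madrigal, Gaussier and Zimmer \cite{BCDGZ} found Euclidean conditions equivalent to tangential and to non-tangential convergence along a vertical half-line. Their conditions do not distinguish one non-tangential angle from another. As far as we know, no Euclidean condition equivalent to orthogonal convergence was available, even for these domains.

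We treat all angles and all simply connected domains containing a half-line. After a rigid motion, $(0,+\infty)\subset\Delta$. Then $f^{-1}(t)$ tends to some $\sigma\in\partial\D$ as $t\to+\infty$, and we set
\[
\alpha(t):=\Arg\big(1-\overline\sigma f^{-1}(t)\big).
\]
Let $E^*:=\{\overline z:z\in E\}$ be the {\sl mirror image} of a set $E$. An {\sl escape path} from $t$ is a rectifiable path in $\Delta$ from $t$ to a point $z$ with $\overline z\notin\Delta$. The infimum of the hyperbolic lengths of these paths is
\[
\rho(t):=k_\Delta(t,\Delta\setminus\Delta^*).
\]
We define $\rho^\pm(t)$ in the same way, using only the escape paths contained in $\{\pm\Im z\ge0\}$. The infimum of the empty set is $+\infty$.

The remaining quantities are Euclidean. Let $\delta(z):=\dist(z,\C\setminus\Delta)$ and, as in \cite{BCDGZ},
\[
\delta^\pm(t):=\min\big\{t,\ \dist(t,\{z\notin\Delta:\pm\Im z\ge0\})\big\}.
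\]
For $\epsilon\in(0,1)$, let $C_\epsilon(t)$ be the set of points which can be joined to $t$ by a path of Euclidean length at most $\delta(t)/\epsilon$ along which $\delta\ge\epsilon\delta(t)$. We call $\Delta$ {\sl asymptotically symmetric} about $(0,+\infty)$ if for every $\epsilon\in(0,1)$ we have $C_\epsilon(t)^*\subset\Delta$ for all large $t$.

Our main result is the following:

\begin{theorem}\label{Thm:main}
Let $\Delta\subsetneq\C$ be a simply connected domain containing $(0,+\infty)$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $f^{-1}(t)$ converges orthogonally as $t\to+\infty$,
\item $\lim_{t\to+\infty}\rho(t)=+\infty$,
\item $\Delta$ is asymptotically symmetric about $(0,+\infty)$.
\end{enumerate}
\item Let $\alpha\in(0,\pi/2)$. Then $\lim_{t\to+\infty}\alpha(t)=\pm\alpha$ if and only if
\[
\lim_{t\to+\infty}\rho^\pm(t)=\frac12\log\Big(1+\frac1{\sin\alpha}\Big).
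\]
\item Let $t_n\to+\infty$. Then $\alpha(t_n)\to\pm\pi/2$ if and only if $\delta^\mp(t_n)/\delta^\pm(t_n)\to0$.
\end{enumerate}
\end{theorem}

Statement (3) removes the starlikeness assumption from \cite[Theorem 1.1]{BCDGZ}. Statements (1) and (2) rest on an estimate which also applies when the angle oscillates.

\begin{theorem}\label{Thm:sharp}
Let $\Delta$ be as in Theorem \ref{Thm:main} and let $M>2$. If $\liminf_{t\to+\infty}e^{2\rho^\pm(t)}\ge M$, then
\[
\limsup_{t\to+\infty}\big(\pm\sin\alpha(t)\big)\le\frac1{M-1}.
\]
The bound is attained for every $M>2$, and for $M=2$ the convergence can be tangential.
\end{theorem}

By conformal invariance we obtain the optimal form of the theorem of \cite{BCDG}. Its hypothesis is necessary for each given pair $(U,\gamma)$.

\begin{theorem}\label{Thm:U}
Let $\Delta\subseteq U\subsetneq\C$ be simply connected domains and let $\gamma:[0,+\infty)\to\Delta$ be a geodesic ray of $U$. Let $J$ be the anticonformal involution of $U$ which fixes the points of $\gamma$. Then $f^{-1}(\gamma(t))$ converges orthogonally to a point $\sigma\in\partial\D$ if and only if
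\begin{equation}\label{Eq:J}
\lim_{t\to+\infty}k_\Delta\big(\gamma(t),\Delta\setminus J(\Delta)\big)=+\infty.
\end{equation}
Assume \eqref{Eq:J}, let $\{z_n\}\subset\Delta$ have no accumulation points in $\Delta$, and let $\beta\in[0,\pi/2)$. Then $f^{-1}(z_n)\to\sigma$ with $|\Arg(1-\overline\sigma f^{-1}(z_n))|\to\beta$ if and only if $\sinh(2k_\Delta(z_n,\gamma))\to\tan\beta$.
\end{theorem}

To recover the theorem of \cite{BCDG}, take $U=\Ha:=\{\Re z>0\}$ and $\gamma\subset(0,+\infty)$, and suppose $\Ha+R\subset\Delta$. Then $\Delta\setminus\Delta^*\subset\{\Re z\le R\}$, so $\rho(t)\ge\frac12\log(t/R)$ and \eqref{Eq:J} holds. If moreover $z_n\to\infty$ and $k_\Ha(z_n,\gamma)\to0$, then $k_\Delta(z_n,\gamma)\le k_{\Ha+R}(z_n,\gamma)\to0$.

Our criteria have two limitations. They refer to a half-line or to a geodesic of a larger domain, and sequences are measured against that curve. Also, for $0<|\alpha|<\pi/2$ the criterion involves hyperbolic length; Remark \ref{Rem:level} indicates why an elementary Euclidean one should not be expected.

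The proof of Theorem \ref{Thm:sharp} applies the maximum principle to $u(z)+u(\overline z)$, where $u$ is, up to normalization, the harmonic measure of a suitable boundary arc. To prove Theorem \ref{Thm:main}(2), we rescale $\Delta$ and show that equality is rigid in the limit. The tools are classical. Rescaling and kernel convergence are familiar in the study of boundary behavior (see \cite{WR} and \cite[Chapter 11]{Po}). The comparison of a domain with its mirror image underlies Minda's reflection principle \cite{Mi}. Harmonic measure was applied to slopes by Betsakos \cite{Be} and Zarvalis \cite{Za, Za2}. Consequences for semigroups are given in Section \ref{semigroups}.

\section{Strip maps and mirror images in simply connected domains}\label{prelim}

Let $\Omega\subsetneq\C$ be simply connected. We normalize the hyperbolic metric $\kappa_\Omega$ by $\kappa_\D(0;v)=|v|$. Koebe's theorem gives, for $z,w\in\Omega$ and $p\notin\Omega$,
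\begin{equation}\label{Eq:Koebe}
\frac{|v|}{4\dist(z,\partial\Omega)}\le\kappa_\Omega(z;v)\le\frac{|v|}{\dist(z,\partial\Omega)},\qquad
k_\Omega(z,w)\ge\frac14\left|\log\frac{|z-p|}{|w-p|}\right|.
\end{equation}
If a curve in $\Omega$ ends at a boundary point in the Riemann sphere, then its preimage under a Riemann map ends at a point of $\partial\D$, and distinct endpoints give distinct points of $\partial\D$ \cite[Proposition 2.14]{Po}. For $x\in\Omega\cap\R$ we define $\rho_\Omega(x)$ and $\rho^\pm_\Omega(x)$ as in the Introduction, with $\Omega$ in place of $\Delta$.

Let $\St:=\{w:|\Im w|<\pi/2\}$ and $\lambda(y):=\log\frac{1+\sin y}{\cos y}$, so that $\sinh\lambda(y)=\tan y$. Since $\kappa_\St(w;v)=|v|/(2\cos\Im w)$,
\begin{equation}\label{Eq:strip}
k_\St(w,w')\ge\tfrac12|\lambda(\Im w)-\lambda(\Im w')|.
\end{equation}
If $\Re w=\Re w'$, the right-hand side is the hyperbolic length of the segment $[w,w']$. For $y\in(0,\pi/2)$ we have $\lambda(2y-\pi/2)=\log\tan y$, whence
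\begin{equation}\label{Eq:identity}
\lambda(y)-\lambda(2y-\pi/2)=\log\Big(1+\frac1{\sin y}\Big).
\end{equation}
For $M>1$ let $\Psi_M(y):=\lambda^{-1}(\lambda(y)-\log M)$, an increasing self-map of $(-\pi/2,\pi/2)$. By \eqref{Eq:identity}, for $y\in(0,\pi/2)$,
\begin{equation}\label{Eq:sign}
2y-\frac\pi2-\Psi_M(y)\quad\text{has the same sign as}\quad\sin y-\frac1{M-1}.
\end{equation}

Given a component $\Lambda$ of $\Omega\cap\R$, the {\sl symmetric core} of $(\Omega,\Lambda)$ is the component $\Sigma$ of $\Omega\cap\Omega^*$ which contains $\Lambda$. Clearly $\Sigma^*=\Sigma$, and $\overline z\notin\Omega$ for every $z\in\Omega\cap\partial\Sigma$. We put $\Sigma^\pm:=\Sigma\cap\{\pm\Im z>0\}$.

\begin{lemma}\label{Lem:core}
We have $\Sigma\cap\R=\Lambda$. The sets $\Lambda\cup\Sigma^\pm$ are connected, and every point of $\Sigma^\pm$ is joined to $\Lambda$ by a path which lies in $\Sigma^\pm$ except for its end on $\Lambda$.
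\end{lemma}

\begin{proof}
If $\Sigma\cap\R\ne\Lambda$, some path in $\Sigma$ joins $x\in\Lambda$ to $x'\in\R\setminus\Lambda$ and meets $\R$ only at its ends. With its mirror image it forms a closed curve in $\Omega$ which has winding number $\pm1$ around each real point between $x$ and $x'$. As $\Omega$ is simply connected, all these points lie in $\Omega$. Thus $x'\in\Lambda$, a contradiction. For the other claims, apply $z\mapsto\Re z\pm i|\Im z|$ to a path in $\Sigma$ from the given point to $\Lambda$, and stop it when it first meets $\Lambda$.
\end{proof}

The next lemma allows us to assume that $0\notin\Delta$.

\begin{lemma}\label{Lem:slit}
Suppose $[0,+\infty)\subset\Delta$. Let $p\in\partial\Delta$ be a point nearest to $0$, let $\Delta_0:=\Delta\setminus[0,p]$, and mark with a subscript $0$ the quantities associated with $\Delta_0$. Then, as $t\to+\infty$,
\[
\alpha(t)-\alpha_0(t)\to0,\qquad\frac{\delta^\pm(t)}{\delta_0^\pm(t)}\to1,\qquad\min\{\rho(t),R\}-\min\{\rho_0(t),R\}\to0
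\]
for every $R>0$. The last statement also holds for $\rho^\pm$.
\end{lemma}

\begin{proof}
The domain $\Delta_0$ is simply connected and contains $(0,+\infty)$. Let $f_0$ be a Riemann map onto it. The slit $f^{-1}([0,p))$ ends at a point different from $\sigma$. Hence $f_0^{-1}\circ f$ extends by reflection to a conformal map near $\sigma$ which preserves the unit circle. This gives the first claim. It also shows that $\kappa_{\Delta_0}/\kappa_\Delta\to1$ at $f(\zeta)$ as $\zeta\to\sigma$.

The second claim holds because the slit contains $0$ and lies at distance at least $t-|p|$ from $t$.

Consider the paths from $t$ of $\Delta$-length at most $R$. As $t\to+\infty$, their preimages tend uniformly to $\sigma$, and by \eqref{Eq:Koebe} the paths tend uniformly to $\infty$. So for large $t$ neither they nor their mirror images meet the slit. Such a path is therefore an escape path for $\Delta$ if and only if it is one for $\Delta_0$, and the ratio of its two lengths tends to $1$. Since $\kappa_{\Delta_0}\ge\kappa_\Delta$, the last claim follows.
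\end{proof}

When $0\notin\Delta$ we use the following notation. The half-line $L:=(0,+\infty)$ is a crosscut of $\Delta$. It divides $\Delta$ into two simply connected domains: $\Delta^+$, adjacent to $L$ from above, and $\Delta^-$. By Lemma \ref{Lem:core}, the symmetric core of $(\Delta,L)$ satisfies $\Sigma^\pm=\Sigma\cap\Delta^\pm$.

Choose a conformal map $G$ of $\Delta$ onto $\St$ such that $\Re G(t)\to-\infty$ as $t\to0$ and $\Re G(t)\to+\infty$ as $t\to+\infty$. Then $G(\Delta^+)$ is bounded by $G(L)$ and the upper edge of $\St$, while $G(\Delta^-)$ is bounded by $G(L)$ and the lower edge. We set
\[
u:=-\Im G.
\]
Since $e^{G(f(\zeta))}=c\frac{\sigma+\zeta}{\sigma-\zeta}+id$ for some $c>0$ and $d\in\R$, we have
\begin{equation}\label{Eq:alpha-u}
\lim_{t\to+\infty}[\alpha(t)-u(t)]=0.
\end{equation}
Replacing $\Delta$ by $\Delta^*$ changes the sign of $\alpha(t)$ and exchanges the superscripts $\pm$. So it suffices to prove our theorems with the upper signs.

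\section{Limit domains}\label{limits}

Assume $0\notin\Delta$ and let $t_n\to+\infty$. Put $A_n(z):=(z-t_n)/\delta(t_n)$ and $\Delta_n:=A_n(\Delta)$. The Riemann maps $f_n:\D\to\Delta_n$ with $f_n(0)=0$ and $f_n'(0)>0$ satisfy $1\le f_n'(0)\le4$. Along a subsequence they converge to a univalent function, whose image $\Omega$ we call a {\sl limit domain}. By this convergence and Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Po}:
\begin{enumerate}
\item[(K1)] each compact subset of $\Omega$ lies in $\Delta_n$ for large $n$, and $\kappa_{\Delta_n}/\kappa_\Omega\to1$ uniformly on it;
\item[(K2)] each point of $\partial\Omega$ is a limit of points $p_n\in\partial\Delta_n$;
\item[(K3)] for $x\in\Omega$ and $R>0$, the $k_{\Delta_n}$-balls of center $x$ and radius $R$ lie in a fixed compact subset of $\Omega$ for large $n$.
\end{enumerate}
Let $\Lambda$ be the component of $\Omega\cap\R$ containing $0$, and let $\Sigma_\Omega$ be the symmetric core of $(\Omega,\Lambda)$.

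\begin{lemma}\label{Lem:limit}
Let $\Omega$ be a limit domain along $\{t_n\}$.
\begin{enumerate}
\item If $x\in\Lambda$ and $s_n:=A_n^{-1}(x)$, then $s_n\to+\infty$, $\rho(s_n)\to\rho_\Omega(x)$ and $\rho^\pm(s_n)\to\rho^\pm_\Omega(x)$.
\item Let $a:=\liminf_{t\to+\infty}u(t)$ and $b:=\limsup_{t\to+\infty}u(t)$. Suppose $u(t_n)\to y_0\in(-\pi/2,\pi/2)$. Then there is a conformal map $G_\infty$ of $\Omega$ onto $\St$ such that $u_\infty:=-\Im G_\infty$ satisfies
\[
u_\infty(0)=y_0,\qquad u_\infty\le b\ \text{ on }\Lambda\cup\Sigma_\Omega^+,\qquad u_\infty\ge a\ \text{ on }\Lambda\cup\Sigma_\Omega^-.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (K1), the segment between $0$ and $x$ lies in $\Delta_n$ for large $n$. Thus $s_n\in L$ and $k_\Delta(t_n,s_n)$ is bounded. Then $s_n\to+\infty$ by \eqref{Eq:Koebe} with $p=0$. We treat $\rho^+$; the other two cases are identical.

Take an escape path for $\Omega$ from $x$ in $\{\Im z\ge0\}$, and stop it at the first point $z$ with $\overline z\notin\Omega$. Then $\Im z>0$ and $\overline z\in\partial\Omega$. By (K2) there are $p_n\in\partial\Delta_n$ with $p_n\to\overline z$. Adding the segment $[z,\overline{p_n}]$ gives an escape path for $\Delta_n$. By (K1), $\limsup\rho^+(s_n)\le\rho^+_\Omega(x)$.

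Conversely, suppose that for infinitely many $n$ there is an escape path for $\Delta_n$ from $x$ in $\{\Im z\ge0\}$, of length at most $R$ and with endpoint $z_n$. By (K3) and (K1), these paths lie in a compact subset of $\Omega$ and have $\Omega$-length at most $R+o(1)$. Along a subsequence $z_n\to z\in\Omega$, and $\overline z\notin\Omega$ by (K1). Adding the segment $[z_n,z]$ shows that $\rho_\Omega^+(x)\le R$.

(2) Let $G_n:=G\circ A_n^{-1}-\Re G(t_n)$. The maps $G_n\circ f_n$ are conformal from $\D$ onto $\St$, and their values at $0$ tend to $-iy_0\in\St$. Hence a subsequence of $\{G_n\}$ converges locally uniformly to a conformal map $G_\infty$ of $\Omega$ onto $\St$, and $u_\infty(0)=y_0$.

Let $z\in\Sigma^+_\Omega$ and $z_n:=A_n^{-1}(z)$. By Lemma \ref{Lem:core} and (K1), $z_n\in\Delta^+$ for large $n$. The vertical segment from $G(z_n)$ to the lower edge of $\St$ therefore contains a point $G(t_n')$ with $t_n'\in L$, and $u(z_n)\le u(t_n')$. Moreover $t_n'\to+\infty$, because $\Re G(t_n')=\Re G(t_n)+O(1)$. Thus $u_\infty(z)\le b$. The argument for $\Sigma_\Omega^-$ is symmetric, and both inequalities extend to $\Lambda$ by continuity.
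\end{proof}

We shall also need the shape of a domain in which $\rho^+_\Omega$ is constant.

\begin{lemma}\label{Lem:tube}
Let $\Omega\subsetneq\C$ be simply connected, let $\Lambda$ be a component of $\Omega\cap\R$, and let $\Sigma$ be the symmetric core. Suppose $\rho_\Omega^+(x)=r\in(0,+\infty)$ for all $x\in\Lambda$. Then
\begin{enumerate}
\item $k_\Omega(z,\Lambda)<r$ for every $z\in\Sigma^+$;
\item $\Lambda\cup\Sigma^-$ is closed in $\Omega$, and $\rho^-_\Omega=+\infty$ on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X:=\Omega\cap\{\Im z\ge0\}$. For $z\in X$ let $d(z)$ be the infimum of the hyperbolic lengths of the paths in $X$ from $\Lambda$ to $z$. The sets $X$, $\Lambda$ and $\Omega\setminus\Omega^*$ are closed in $\Omega$, and closed hyperbolic balls are compact. So the infima defining $d$ and $\rho_\Omega^+$ are attained when finite. A path in $X$ from $\Lambda$ of length less than $r$ stays in $\Omega\cap\Omega^*$, hence in $\Sigma$. Therefore
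\[
N:=\{z\in X:d(z)<r\}\subset\Lambda\cup\Sigma^+.
\]

For $x\in\Lambda$ let $s\mapsto E(x,s)$ be the unit speed geodesic of $\Omega$ which leaves $x$ vertically upwards. The map $E$ is continuous. We claim that, if $0<d(z)\le r$, a shortest path in $X$ from $\Lambda$ to $z$ is an initial arc of one of these geodesics. Indeed, such a path does not return to $\Lambda$. So its interior lies in the open set $\Sigma^+$, and it is a geodesic. It is perpendicular to $\Lambda$, since otherwise a short initial arc could be replaced by a shorter vertical segment.

A shortest escape path in $X$ from $x\in\Lambda$ has length $r$ and ends outside $N$, so the claim applies to it. We conclude that
\begin{equation}\label{Eq:tube}
N=E(\Lambda\times[0,r)),\qquad\overline{E(x,r)}\notin\Omega\quad\text{for all }x\in\Lambda,
\end{equation}
where the bar denotes complex conjugation.

The set $N$ is open in $\Lambda\cup\Sigma^+$, because $d$ is continuous there. It is also closed there. Indeed, suppose $E(x_k,s_k)\to z\in\Lambda\cup\Sigma^+$ with $s_k<r$. Then $\{x_k\}$ stays in a compact subset of $\Lambda$, so $z=E(x,s)$ for some $x\in\Lambda$ and $s\le r$, and $s\neq r$ by \eqref{Eq:tube}. By Lemma \ref{Lem:core}, $N=\Lambda\cup\Sigma^+$. This proves (1).

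Now let $w_k\in\Lambda\cup\Sigma^-$ converge to $w\in\Omega$, and write $\overline{w_k}=E(x_k,s_k)$ with $s_k<r$. Suppose that a subsequence of $\{x_k\}$ tends to an endpoint $e$ of $\Lambda$. If $e$ is finite, then \eqref{Eq:Koebe} with $p=e$ gives $\overline{w_k}\to e$ along it, so $w=e\notin\Omega$. If $e$ is infinite, \eqref{Eq:Koebe} gives $w_k\to\infty$ along it. Both are impossible. Hence $\overline w=E(x,s)$ for some $x\in\Lambda$ and $s\le r$, and $s\ne r$ by \eqref{Eq:tube}. Thus $w\in\Lambda\cup\Sigma^-$, and this set is closed in $\Omega$.

Finally, for a path in $\Omega\cap\{\Im z\le0\}$ starting on $\Lambda$, the set of times spent in $\Sigma$ is both open and closed. So the path never leaves $\Sigma$, and it is not an escape path.
\end{proof}

\section{Proof of Theorem \ref{Thm:sharp}}\label{proofsharp}

We write $\omega(w,E,W)$ for the harmonic measure of $E$ at $w$ in the domain $W$.

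\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
By Lemma \ref{Lem:slit} we may assume $0\notin\Delta$. Since the bound is continuous in $M$, we may also assume that $e^{2\rho^+(t)}\ge M$ for all $t$ larger than some $T>0$. Let $\Theta\in(0,\pi/2)$ satisfy $\sin\Theta=1/(M-1)$. In view of \eqref{Eq:alpha-u}, we suppose that $\limsup_{t\to+\infty}u(t)>\Theta$ and seek a contradiction.

For an interval $I$ in the lower edge of $\St$ let
\[
u_I(z):=\pi\,\omega(G(z),I,\St)-\frac\pi2,\qquad z\in\Delta.
\]
When $I$ is the whole edge, $u_I=u$.

\smallskip

{\sl Step 1.} There is a compact interval $I$ such that $u_I\le\Psi_M(0)$ on $(0,T]$ and $u_I$ attains on $L$ a maximum $m\in(\Theta,\pi/2)$.

\smallskip

The function $\Re G$ is bounded above on $(0,T]$, and $\Psi_M(0)>-\pi/2$. So we can choose $x_0$ so large that $I_0:=[x_0,+\infty)-i\pi/2$ satisfies $u_{I_0}\le\Psi_M(0)$ on $(0,T]$. As $\Re G(t)\to+\infty$, we have $u(t)-u_{I_0}(t)\to0$. Hence $u_{I_0}(t_1)>\Theta$ for some $t_1$. Take a compact interval $I\subset I_0$ with $u_I(t_1)>\Theta$. Since $u_I\to-\pi/2$ at both ends of $L$, Step 1 follows.

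\smallskip

{\sl Step 2.} If $z\in\Delta^+$ and $\overline z\notin\Delta$, then $u_I(z)\le\Psi_M(m)$.

\smallskip

Let $G_I$ be a conformal map of $\Delta$ onto $\St$ under which $I$ corresponds to the whole lower edge. Then $u_I=-\Im G_I$. The vertical segment from $G_I(z)$ to the lower edge corresponds under $G\circ G_I^{-1}$ to a curve ending at a point of $I$, so it meets $G_I(L)$. Let $G_I(t)$ be the first point where it does so. The part already traversed corresponds to a path $c$ from $t$ to $z$. This path lies in $\Delta^+\cup\{t\}$, and $u_I$ decreases along it.

If $t\le T$, then $u_I(z)\le u_I(t)\le\Psi_M(0)\le\Psi_M(m)$.

If $t>T$, stop $c$ at the first point whose mirror image is not in $\Delta$. Before that point $c$ stays in $\{t\}\cup(\Sigma\cap\Delta^+)=\{t\}\cup\Sigma^+$. So we obtain an escape path in the closed upper half-plane. By \eqref{Eq:strip}, the length of $c$ satisfies
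\[
\tfrac12\big[\lambda(u_I(t))-\lambda(u_I(z))\big]\ge\rho^+(t)\ge\tfrac12\log M.
\]
Hence $u_I(z)\le\Psi_M(u_I(t))\le\Psi_M(m)$.

\smallskip

{\sl Step 3.} We have $2m\le\pi/2+\Psi_M(m)$.

\smallskip

The function $v(z):=u_I(z)+u_I(\overline z)$ is harmonic on the symmetric core $\Sigma$. Let $\{z_k\}\subset\Sigma$ leave every compact subset of $\Sigma$. As $v(z)=v(\overline z)$, we may assume $z_k\in L\cup\Sigma^+$. After passing to a subsequence, there are two cases.

If $\{z_k\}$ leaves every compact subset of $\Delta$, then $\{G(z_k)\}$ accumulates only on the upper edge of $\St$ or at its two ends. So $u_I(z_k)\to-\pi/2$.

Otherwise $z_k\to z\in\Delta\cap\partial\Sigma$. Then $z\in\Delta^+$ and $\overline z\notin\Delta$, so $\lim u_I(z_k)\le\Psi_M(m)$ by Step 2.

Since $u_I(\overline{z_k})<\pi/2$, in both cases $\limsup v(z_k)\le\pi/2+\Psi_M(m)$. By the maximum principle the same bound holds throughout $\Sigma$. As $v=2u_I$ on $L$, Step 3 follows.

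\smallskip

By Step 3 and \eqref{Eq:sign}, $\sin m\le1/(M-1)$. This contradicts $m>\Theta$ and proves the estimate.

For sharpness, take $\Delta=\{-1<\Im z<q\}$ with $q>1$. Here $\alpha(t)\to\alpha:=\frac\pi2\frac{q-1}{q+1}$ and $\Delta\setminus\Delta^*=\{1\le\Im z<q\}$. By \eqref{Eq:strip} and \eqref{Eq:identity}, $e^{2\rho^+(t)}=1+1/\sin\alpha$, and this takes every value $M>2$ as $q$ varies. For $\Delta=\{\Im z>-1\}$ we have $e^{2\rho^+(t)}=2$ and $\alpha(t)\to\pi/2$.
\end{proof}

\section{Proof of Theorems \ref{Thm:main} and \ref{Thm:U}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The proof consists of five steps.

\smallskip

{\sl Step 1.} In Statement (1), (b) and (c) are equivalent, and (b) implies (a).

\smallskip

By \eqref{Eq:Koebe}, every point of $C_\epsilon(t)$ is at hyperbolic distance at most $\epsilon^{-2}$ from $t$. Thus (b) implies (c).

Conversely, consider a geodesic from $t$, parameterized by hyperbolic arc length $s\in[0,R]$. Along it $|d\delta|\le|dz|\le4\delta\,ds$. Hence $e^{-4s}\le\delta/\delta(t)\le e^{4s}$, and its Euclidean length is less than $e^{4R}\delta(t)$. So the hyperbolic ball of center $t$ and radius $R$ lies in $C_\epsilon(t)$ for $\epsilon=e^{-4R}$, and (c) implies (b).

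Finally, $\rho^\pm\ge\rho$. So (b) implies (a) by Theorem \ref{Thm:sharp}, applied with both signs and with $M\to+\infty$.

\smallskip

From now on we assume $0\notin\Delta$, as Lemma \ref{Lem:slit} allows, and we use \eqref{Eq:alpha-u} to replace $\alpha(t)$ by $u(t)$.

\smallskip

{\sl Step 2.} Suppose $u(t)\to\alpha\in[0,\pi/2)$. If $\alpha=0$, then $\rho(t)\to+\infty$. If $\alpha>0$, then $e^{2\rho^+(t)}\to1+1/\sin\alpha$.

\smallskip

Every sequence tending to $+\infty$ has a subsequence which gives a limit domain $\Omega$. By Lemma \ref{Lem:limit}(1), it suffices to compute $\rho_\Omega(0)$ or $\rho^+_\Omega(0)$.

By Lemma \ref{Lem:limit}(2), $u_\infty=\alpha$ on $\Lambda$. Thus $G_\infty(\Lambda)$ is an open and closed subset of the line $\{\Im w=-\alpha\}$, so it is the whole line. Let $w^\#:=\overline w-2i\alpha$ be the reflection in this line, and let $F:=G_\infty^{-1}$. By the reflection principle,
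\[
F(w^\#)=\overline{F(w)}\qquad\text{on }\ \St_\alpha:=\{2\alpha-\pi/2<-\Im w<\pi/2\}.
\]
If $\alpha=0$, then $\Omega=\Omega^*$ and $\rho_\Omega(0)=+\infty$.

Let $\alpha>0$. The boundary in $\Omega$ of the symmetric domain $F(\St_\alpha)$ is the curve $\{u_\infty=2\alpha-\pi/2\}$. When $F(w)$ approaches a point of this curve from $F(\St_\alpha)$, the point $w^\#$ approaches $\partial\St$. So the mirror image of the curve is disjoint from $\Omega$, and $\Sigma_\Omega=F(\St_\alpha)$. Since $u_\infty\ge\alpha$ on $\Sigma_\Omega^-$, we get $\Sigma_\Omega^+=\{2\alpha-\pi/2<u_\infty<\alpha\}$.

Every escape path from $0$ meets the curve $\{u_\infty=2\alpha-\pi/2\}$. The vertical segment in $\St$ from $G_\infty(0)$ to the corresponding line gives an escape path in the closed upper half-plane. By \eqref{Eq:strip} and \eqref{Eq:identity}, $2\rho_\Omega^+(0)=\log(1+1/\sin\alpha)$.

\smallskip

{\sl Step 3.} Let $\alpha\in(0,\pi/2)$ and $M:=1+1/\sin\alpha$. If $e^{2\rho^+(t)}\to M$, then $u(t)\to\alpha$.

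\smallskip

By Lemma \ref{Lem:limit}(1), every limit domain satisfies the hypothesis of Lemma \ref{Lem:tube} with $r=\frac12\log M$. Hence $\rho_\Omega^-(0)=+\infty$ for all of them, and so $\rho^-(t)\to+\infty$. Theorem \ref{Thm:sharp}, applied with both signs, gives
\[
0\le a:=\liminf_{t\to+\infty}u(t)\le\limsup_{t\to+\infty}u(t)\le\alpha.
\]
It remains to show that $a\ge\alpha$.

Choose $t_n\to+\infty$ with $u(t_n)\to a$, and let $\Omega$, $G_\infty$ and $u_\infty$ be as in Lemma \ref{Lem:limit}. Then $u_\infty(0)=a$, and $u_\infty\ge a$ on $\Lambda\cup\Sigma_\Omega^-$. By Lemma \ref{Lem:tube}(1) and \eqref{Eq:strip},
\begin{equation}\label{Eq:lower}
u_\infty\ge\Psi_M(a)\qquad\text{on }\Lambda\cup\Sigma_\Omega^+.
\end{equation}
The function $\eta:=\Re\cosh(G_\infty/2)$ is positive and harmonic on $\Omega$, and it tends to $+\infty$ as $|\Re G_\infty|\to+\infty$. For $\epsilon>0$ consider the harmonic function
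\[
v_\epsilon(z):=u_\infty(z)+u_\infty(\overline z)+\epsilon\big(\eta(z)+\eta(\overline z)\big),\qquad z\in\Sigma_\Omega.
\]
Let $\{z_k\}\subset\Sigma_\Omega$ leave every compact subset of $\Sigma_\Omega$. By symmetry we may assume $z_k\in\Lambda\cup\Sigma_\Omega^-$. By Lemma \ref{Lem:tube}(2), the sequence leaves every compact subset of $\Omega$. Since $u_\infty(z_k)\ge a\ge0$, along a subsequence either $u_\infty(z_k)\to\pi/2$ or $\eta(z_k)\to+\infty$. Applying \eqref{Eq:lower} to $\overline{z_k}$, we obtain $\liminf v_\epsilon(z_k)\ge\pi/2+\Psi_M(a)$.

By the minimum principle, $v_\epsilon(0)\ge\pi/2+\Psi_M(a)$. Letting $\epsilon\to0$ gives
\[
2a\ge\frac\pi2+\Psi_M(a).
\]
In particular $a>0$, and \eqref{Eq:sign} yields $\sin a\ge1/(M-1)=\sin\alpha$.

\smallskip

Statements (1) and (2) are now proved. For Statement (3), let $\omega^+:=\frac12-\frac u\pi$. This is the harmonic measure of the upper edge of $\St$, pulled back by $G$. Thus $u(t_n)\to\pi/2$ if and only if $\omega^+(t_n)\to0$, and the next two steps complete the proof. We fix $t>0$ and write $\delta$, $\delta^\pm$ for $\delta(t)$, $\delta^\pm(t)$. As $0\notin\Delta$, we have $\delta=\min\{\delta^+,\delta^-\}$.

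\smallskip

{\sl Step 4.} We have $\omega^+(t)\le\frac4\pi(\delta^-/\delta^+)^{1/2}$.

\smallskip

We may assume $\delta^-<\delta^+$. Let $B$ be the open disc of center $t$ and radius $\delta^+$, and let $W$ be the component of $\Delta\cap B$ containing $t$. Then $B\cap\{\Im z\ge0\}\subset\Delta$ and $B\cap\R\subset L$. Hence the points of $W$ below the real axis belong to $\Delta^-$.

It follows that, for a compact interval $I$ in the upper edge of $\St$, $\omega(G(z),I,\St)\to0$ as $z\in W$ tends to a point of $B\cap\partial\Delta$. Applying the maximum principle and letting $I$ exhaust the edge, we get $\omega^+(t)\le\omega(t,\partial B\cap\partial W,W)$.

Since $\Delta$ is simply connected, its complement meets every circle of center $t$ and radius at least $\delta^-$. By Beurling's projection theorem \cite[Theorem III.9.2]{GM}, the last harmonic measure is at most its value for $B$ slit along a radius from distance $\delta^-$ to $\partial B$. That value is $\frac4\pi\arctan(\delta^-/\delta^+)^{1/2}$.

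\smallskip

{\sl Step 5.} We have $\omega^+(t)\ge\frac1{324\pi}\min\{1,\delta^-/\delta^+\}$.

\smallskip

Let $P$ map $\Delta^+$ conformally onto $\{0<\Im w<\pi/2\}$, taking $L$ increasingly onto $\R$. Then $\frac2\pi\Im P$ is the pullback of the harmonic measure of the upper edge in $G(\Delta^+)\subset\St$. So $\omega^+\ge\frac2\pi\Im P$ on $\Delta^+$. By reflection, the restriction of $P$ to the upper half of the disc $\{|z-t|<\delta\}$ extends univalently to this disc.

We first estimate $P'(t)$. Let $Y$ be the image of $\Delta^+$ under the branch of the square root which maps $\C\setminus[0,+\infty)$ onto the upper half-plane. By reflection, $w\mapsto P(w^2)$ extends to a conformal map of $V:=Y\cup L\cup Y^*$ onto $\St$. Hence $\kappa_V(\sqrt t;1)=\sqrt t\,P'(t)$.

Choose $p\notin\Delta$ with $\Im p\ge0$ and $|p-t|=\delta^+$. Its square root $\sqrt p$ in the closed first quadrant is not in $V$, and
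\[
|\sqrt p-\sqrt t|=\frac{|p-t|}{|\sqrt p+\sqrt t|}\le\frac{\delta^+}{\sqrt t}.
\]
By \eqref{Eq:Koebe}, $P'(t)\ge1/(4\delta^+)$.

Now let $z:=t+i\delta/2$. Koebe's distortion theorem gives $|P'(z)|\ge\frac4{27}P'(t)$. The disc of center $z$ and radius $\delta/2$ lies in $\Delta^+$, so the one-quarter theorem gives
\[
\Im P(z)\ge\frac\delta8|P'(z)|\ge\frac{\delta}{216\,\delta^+}.
\]
By Harnack's inequality, $\omega^+(t)\ge\frac13\omega^+(z)\ge\frac2{3\pi}\Im P(z)$, and Step 5 follows.
\end{proof}

\begin{remark}\label{Rem:level}
Step 2 shows that, for an angle $\alpha\in(0,\pi/2)$, the lower side of each limit domain is bounded by the mirror image of a level line of harmonic measure in the upper side. The upper side itself is essentially unrestricted. Indeed, let $V$ be any symmetric simply connected domain with $V\cap\R=L$, and let $\Phi$ map $V$ conformally onto $\St$, taking $L$ increasingly onto $\R$. For $\mu\in(0,1)$, the domain $\Phi^{-1}(\{-\mu\pi/2<\Im w<\pi/2\})$ has $u\equiv\frac\pi2\frac{1-\mu}{1+\mu}$ on $L$. A criterion for intermediate angles must therefore recognize such level lines.
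\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:U}]
Map $U$ conformally onto $\Ha-1$ so that $\gamma$ goes onto $[0,+\infty)$. Then $J$ becomes complex conjugation, and the first claim is Theorem \ref{Thm:main}(1).

For the second claim, let $g:=\log\frac{\sigma+f^{-1}}{\sigma-f^{-1}}$, a conformal map of $\Delta$ onto $\St$, and put $w_n:=g(z_n)$. Then $f^{-1}(z_n)\to\sigma$ if and only if $\Re w_n\to+\infty$, and in that case $\Arg(1-\overline\sigma f^{-1}(z_n))+\Im w_n\to0$. Along the curve $\Gamma:=g(\gamma)$ we have $\Re w\to+\infty$ and $\Im w\to0$.

If $\Re w_n\to+\infty$, the vertical line through $w_n$ meets $\Gamma$ for large $n$, so
\[
2k_\St(w_n,\Gamma)\le|\lambda(\Im w_n)|+o(1).
\]
If $k_\St(w_n,\Gamma)$ is bounded, the points of $\Gamma$ nearest to $w_n$ tend to the end of $\Gamma$, because $\{w_n\}$ has no accumulation points in $\St$. Then $\Re w_n\to+\infty$, and \eqref{Eq:strip} gives
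\[
2k_\St(w_n,\Gamma)\ge|\lambda(\Im w_n)|-o(1).
\]
So either of the two conditions in the statement implies both inequalities. Since $\sinh\lambda(y)=\tan y$, the two conditions are equivalent.
\end{proof}

\section{Applications to semigroups}\label{semigroups}

Let $(\phi_t)$ be a continuous semigroup of holomorphic self-maps of $\D$ with Denjoy--Wolff point $\tau\in\partial\D$. Its {\sl Koenigs function} $h$ is univalent and satisfies $h\circ\phi_t=h+it$. The semigroup is parabolic of zero hyperbolic step exactly when $\Omega:=h(\D)$ satisfies $\bigcup_{t\ge0}(\Omega-it)=\C$. We refer to \cite{BCD} for these facts.

For $z\in\D$, the map $f:=-i(h-h(z))$ is a Riemann map onto a domain containing $[0,+\infty)$, and $f^{-1}(t)=\phi_t(z)$. Hence Theorem \ref{Thm:main} decides, for every angle, whether the orbit of $z$ converges to $\tau$ with that angle. The orthogonal case reads as follows.

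\begin{corollary}\label{Cor:semigroup}
Let $z\in\D$ and $\delta_t:=\dist(h(z)+it,\partial\Omega)$. The orbit $\phi_t(z)$ converges orthogonally to $\tau$ if and only if the following holds for every $\epsilon\in(0,1)$ and all large $t$. Whenever $w$ can be joined to $h(z)+it$ by a path of length at most $\delta_t/\epsilon$ which stays at distance at least $\epsilon\delta_t$ from $\partial\Omega$, the reflection of $w$ in the vertical line through $h(z)$ belongs to $\Omega$.
\end{corollary}

The two distances used in \cite{BCDGZ} cannot detect this property. For $\Delta=\{-\pi/2<\arg z<\pi\}$, which is a rotated Koenigs domain, $\delta^+(t)=\delta^-(t)=t$ for all $t>0$, whereas $\alpha(t)\to\pi/6$.

We end with a sufficient condition which is easy to check.

\begin{corollary}\label{Cor:easy}
Let $(\phi_t)$ be parabolic of zero hyperbolic step. Suppose that for every $\eta>0$ there is $C>0$ such that
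\[
\dist(-\overline w,\C\setminus\Omega)\le\eta|\Re w|+C\qquad\text{for all }w\in\C\setminus\Omega.
\]
Then every orbit converges orthogonally to $\tau$.
\end{corollary}

\begin{proof}
The open sets $\Omega-it$ increase to $\C$. So $\Omega$ contains a point $h(z)$ of the imaginary axis, and $\delta_t\to+\infty$. Let $w$ be as in Corollary \ref{Cor:semigroup} and take $\eta=\epsilon^2/2$. If $-\overline w\notin\Omega$, then
\[
\epsilon\delta_t\le\dist(w,\C\setminus\Omega)\le\frac{\eta\,\delta_t}\epsilon+C=\frac{\epsilon\delta_t}2+C,
\]
which is false for large $t$. Hence the orbit of $z$ converges orthogonally. For any $z'\in\D$, \eqref{Eq:Koebe} gives $k_\Omega(h(z')+it,h(z)+it)\to0$, so the orbit of $z'$ does too.
\end{proof}

Betsakos' theorem \cite[Theorem 2]{Be} and the three cases of \cite[Corollary 5.1]{BCDG} satisfy this hypothesis even with $\eta=0$. The corollary also covers every domain
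\[
\Omega=\{x+iy:\ y>0,\ -g^-(y)<x<g^+(y)\},
\]
where $g^\pm$ are positive continuous functions increasing to $+\infty$ and $g^+(y)/g^-(y)\to1$. No further assumption on their regularity or growth is needed.

\end{document}
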